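# Maximal width of photonic band gaps in atomic crystals, and gaps at arbitrarily low density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how wide an omnidirectional photonic band gap can be in a periodic ensemble of identical atoms described by the Fano-Hopfield model. In the diamond lattice the gap appears above a threshold density and grows roughly linearly with the density. We prove that neither feature is a limitation of the model. For any fixed cubic period, the widest gap that can be obtained with $P$ atoms per cell scales as $P^{3/2+o(1)}$: we derive an upper bound and construct crystals that reach its exponent. Their gap exceeds Hopfield's longitudinal-transverse splitting by an arbitrarily large factor, whereas that splitting bounds the gap of any fixed structure in the long-wavelength limit. We also construct gapped crystals of arbitrarily low mean density.

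## I. Introduction

A dense ensemble of resonant atoms forbids the propagation of light in a frequency interval, at least at long wavelengths. In Hopfield's theory [1], based on Fano's oscillator model [2], this interval lies between the transverse and longitudinal exciton frequencies. Its width is

$$
\Delta_{\rm LT}=3\pi\Gamma\,n/k_0^3, \tag{1}
$$

where $n$ is the mean atomic density, $\Gamma$ the spontaneous emission rate and $k_0=\omega_0/c$ the resonant wave number. Whether a gap survives over the whole Brillouin zone depends on the arrangement of the atoms. It does not in the cubic Bravais lattices [3].

Antezza and Castin formulated the problem for an arbitrary crystal and found numerically an omnidirectional gap in the diamond lattice [4]. This gap requires $k_0a\lesssim5.14$, where $a$ is the lattice constant, that is $n/k_0^3\gtrsim0.059$. At high density its width is roughly proportional to $n$. Later studies addressed finite samples, vacancies and substitutional defects in the same lattice [5,6]. Brechtelsbauer and Malz obtained a gap in a subwavelength cubic array by adding Zeeman and Stark shifts [7]. To our knowledge, no atomic crystal is known whose gap grows faster than the density, or whose density is arbitrarily low, and no upper bound on the gap has been established.

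Here we consider identical isotropic atoms without external fields, in the perturbative regime $\Gamma/\omega_0\to0$ used in [4]. A crystal has a cubic period $a$ and an arbitrary base of $P$ atoms, so that $n=P/a^3$. We prove three results on the width $\Delta$ of an omnidirectional gap.

**Result 1 (upper bound).** *There is an absolute constant $C$ such that, for $k_0a\le1$, every gap obeys*

$$
\Delta\le\Delta_{\rm LT}\left(1+C\sqrt{Pk_0a}\right). \tag{2}
$$

*For any value of $k_0a$ one has $\Delta\le C'\,\Gamma P^{3/2}$, with $C'$ depending only on $k_0a$.*

**Result 2 (the exponent is reached).** *Fix $a$ and $\epsilon>0$. For all large enough $P$, there is a crystal of period $a$, with at most $P$ atoms per cell, that has a gap $\Delta\ge\Gamma P^{3/2-\epsilon}$.*

**Result 3 (no density threshold).** *There is a constant $c>0$ such that, for all small enough $\nu>0$, some crystal with $n/k_0^3\le\nu$ has a gap $\Delta\ge c\,\Gamma\,[\nu/\ln(1/\nu)]^3$.*

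Results 1 and 2 together give the optimal growth of the gap at any fixed period:

$$
\Delta_{\max}=\Gamma\,(n/k_0^3)^{3/2+o(1)},\qquad n\to\infty . \tag{3}
$$

The gain over a linear law comes from spatial dispersion, whose role in crystal optics is well known [8]. We use the near field of the atoms to build a fast exciton band that crosses the light sphere with a negative slope. Isotropic backward waves have been designed before in networks of transmission lines [9] and of nanoparticles [10]. What is needed here is to build such a network from identical atoms, and to count how many atoms a given group velocity costs.

Section II presents the model. Result 1 is derived in Sec. III, Result 2 in Sec. IV, and Result 3 in Sec. V, which ends with a discussion of experimental issues. We conclude in Sec. VI. No step relies on a numerical calculation.

## II. The model

We take the period as the unit of length and set $k=\omega a/c$. The atoms of one cell are at $\mathbf r_1,\dots,\mathbf r_P$, and $\mathbf K$ runs over $2\pi\mathbb Z^3$. According to [4], the frequencies at Bloch vector $\mathbf q$ solve

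$$
\det[\omega_0^2-\omega^2+\omega_p^2\,\mathbb D(\mathbf q)]=0,\qquad \omega_p^2=6\pi\Gamma\omega_0/(k_0a)^3,
$$

where the $3P\times3P$ hermitian matrix $\mathbb D$ is recalled in Appendix A. One must add the *free-field solutions*, which are vacuum modes that vanish on every atom. There are none for $k<\pi$ [3,4].

Define the $3\times3$ matrices

$$
Q(\mathbf p)=k^2-p^2+\mathbf p\otimes\mathbf p,\qquad
F(\mathbf p)=k^2Q(\mathbf p)^{-1}=\frac{k^2-\mathbf p\otimes\mathbf p}{k^2-p^2}.
$$

Appendix A shows that $\mathbb D=G+c_0(k)$, where $c_0$ is a continuous scalar function and

$$
G(\mathbf q)=A(\mathbf q)+UF(\mathbf q)U^\dagger,\qquad A=S+B . \tag{4}
$$

Here $U$ is a column of $P$ identity blocks, so that $U^\dagger U=P$. The near-field part has blocks

$$
S_{ii'}(\mathbf q)=\sum_{\mathbf r}g(\mathbf r)e^{-i\mathbf q\cdot\mathbf r},
$$

the sum running over the nonzero vectors $\mathbf r\in\mathbf r_i-\mathbf r_{i'}+\mathbb Z^3$. The kernel $g$ is real, even and symmetric, with

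$$
\|g(\mathbf r)\|\le Cr^{-3}e^{-r^2/8},\qquad
g=D+O(1/r),\qquad
D(\mathbf r)=\frac{1-3\hat{\mathbf r}\otimes\hat{\mathbf r}}{4\pi r^3}. \tag{5}
$$

The blocks of $B$ are smooth in the atomic positions, and analytic in $\mathbf q$ away from the light spheres $|\mathbf q+\mathbf K|=k$ with $\mathbf K\ne0$. For $k\le1$ and $\mathbf q$ in the Brillouin zone $[-\pi,\pi]^3$, these blocks and their $\mathbf q$-derivatives are bounded by an absolute constant. Throughout, $C$ and $c$ denote positive constants that may change from line to line.

In the perturbative regime one sets $k=k_0a$, and an eigenvalue $\delta$ of $G$ gives $\omega-\omega_0=3\pi\Gamma(\delta+c_0)/k^3$. A *gap* is an open interval of $\delta$ that contains no eigenvalue of $G(\mathbf q)$ for $\mathbf q$ off the light spheres, in a crystal that has no free-field solution of wave number $k$. An interval of length $W$ corresponds to

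$$
\Delta=3\pi\Gamma W/k^3=\Delta_{\rm LT}\,W/P. \tag{6}
$$

The pole of $F$ can be removed by keeping the photon amplitude as a variable. The matrix

$$
\mathbb G(\mathbf q,\delta)=\begin{pmatrix}A(\mathbf q)-\delta&U\\ U^\dagger&-Q(\mathbf q)/k^2\end{pmatrix} \tag{7}
$$

has Schur complement $G-\delta$. For $k\le1$ it is continuous on the whole zone. We call a compact interval $I$ a *strict gap* if $k\le1$ and $\mathbb G$ is invertible for all $\mathbf q$ in the zone and all $\delta\in I$. Its interior is then a gap.

## III. Upper bound on the gap in an arbitrary crystal

The bound results from two facts: the near field of $P$ atoms transports an excitation at a speed at most of order $P^2$, and two bands must cross the light sphere.

### Speed of near-field transport

Write $x_i$ for the first coordinate of atom $i$. We construct a nondecreasing function $f$, with $f(0)=0$ and $f(x+1)=f(x)+1$, such that for every atom $i$

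$$
\sum_{l\ne i}|f(x_i)-f(x_l)|\,\|g(\mathbf r_i-\mathbf r_l)\|\le CP^2, \tag{8}
$$

where $l$ runs over the infinite crystal. The idea is to let $f$ increase only where the atoms are not crowded.

Let $m$ be the periodic measure on the line with a unit mass at each point $x_i+z$, for $1\le i\le P$ and $z\in\mathbb Z$. Call $x$ *regular* if $m([x-\rho,x+\rho])\le20P\rho$ for all $\rho>0$. This inequality is automatic for $\rho\ge1/2$.

We use the covering argument of the Hardy-Littlewood maximal theorem. On the circle $\mathbb R/\mathbb Z$, the irregular points are covered by the fivefold dilates of disjoint intervals that violate the inequality. The radii of these intervals sum to at most $1/20$, so the irregular set has measure at most $1/2$. We take $f'$ proportional to the indicator function of the regular set. Then $0\le f'\le2$.

If $f(x_i)\ne f(x_l)$, a regular point lies between $x_i$ and $x_l$. This forces $|x_i-x_l|\ge1/(20P)$. Now consider the atoms $l$ with $f(x_l)\ne f(x_i)$ and $\rho/2<|\mathbf r_i-\mathbf r_l|\le\rho$, where $\rho\le1$. If there are any, their first coordinates all lie within $2\rho$ of one regular point. Their number is therefore at most $CP\rho$, and by (5) they contribute at most $CP/\rho$ to (8). Summing over dyadic $\rho\ge1/(20P)$ gives $CP^2$. Distances larger than one contribute at most $CP$. This proves (8).

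Let $\mathbf q'=\mathbf q+\xi\mathbf e_1$, and let $Z$ be the diagonal unitary matrix with entries $e^{i\xi[x_i-f(x_i)]}$. Since $|x-f(x)|\le1$, we have $\|Z-1\|\le|\xi|$. Each term of $ZS(\mathbf q')Z^\dagger$ equals the corresponding term of $S(\mathbf q)$ times $e^{-i\xi[f(x_i)-f(x_l)]}$. By (8) and the row-sum bound on the norm of a hermitian matrix,

$$
\|ZS(\mathbf q')Z^\dagger-S(\mathbf q)\|\le CP^2|\xi|.
$$

On a segment where the blocks of $B$ and their derivatives are bounded, it follows that

$$
\|ZG(\mathbf q')Z^\dagger-G(\mathbf q)\|\le P\|F(\mathbf q')-F(\mathbf q)\|+C|\xi|\left(P^2+P\|F(\mathbf q')\|\right). \tag{9}
$$

### Bands crossing the light sphere

Suppose that the segment from $\mathbf q$ to $\mathbf q'$ starts inside the sphere $|\mathbf q|=k$, crosses it once, and meets no other light sphere. The singular part of $G$ is $Pk^2/(k^2-q^2)$ times a continuous projector of rank two. Two eigenvalues thus tend to $+\infty$ from the inside, and two tend to $-\infty$ from the outside. The other $3P-2$ eigenvalues have the same limits on both sides, namely the eigenvalues of the regular part compressed to the kernel of the projector.

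None of these limits lies in a gap. The number of eigenvalues below a gap is therefore larger by two at $\mathbf q'$ than at $\mathbf q$. Hence one of the ordered eigenvalues is above the gap at $\mathbf q$ and below it at $\mathbf q'$. By Weyl's inequality, *$W$ is at most the right-hand side of (9).* It remains to choose the segment.

(i) Let $k\le1$ and $Pk<1/8$. Take $\mathbf q=0$ and $\mathbf q'=tk\,\mathbf e_1$, with $t=(Pk)^{-1/3}>2$, so that $tk\le1$. Then $\|F(\mathbf q')\|\le1$ and $\|F(\mathbf q')-F(0)\|=1+1/(t^2-1)$. This gives $W\le P[1+C(Pk)^{2/3}]$.

(ii) Let $k\le1$ and $Pk\ge1/8$. Take $\mathbf q,\mathbf q'=(1\mp t)k\,\mathbf e_1$, with $t=(Pk)^{-1/2}/6<1/2$. Then $W\le C(P/t+P^2kt)\le CP\sqrt{Pk}$.

Together with (6), these two cases prove (2).

(iii) For arbitrary $k$, choose $\mathbf q_*$ on the sphere $|\mathbf q|=k$, with $\mathbf q_*\cdot\mathbf e_1>0$, and on no other light sphere. This is possible because the other spheres meet it in finitely many circles or points. Take $\mathbf q,\mathbf q'=\mathbf q_*\mp t\,\mathbf e_1$, with $t=cP^{-1/2}$. Then $W\le C(P/t+P^2t)\le CP^{3/2}$, with constants depending only on $k$. This completes the proof of Result 1.

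For a fixed structure and $k_0a\to0$, Eq. (2) gives $\limsup\Delta/\Delta_{\rm LT}\le1$. Note also that arbitrary on-site level shifts cancel in (9), so the bound covers arrays with Zeeman and Stark shifts such as those of [7].

## IV. Crystals that reach the exponent 3/2

The mechanism is seen in a scalar caricature. An exciton of energy $J(k^2-q^2)$, coupled to light with strength $\mu^2$, has the energy

$$
J(k^2-q^2)+\frac{\mu^2k^2}{k^2-q^2}.
$$

The two terms have the same sign, so the modulus is at least $2\mu k\sqrt J$. With of order $N$ atoms we shall obtain $\mu^2\sim N$ and $J$ close to $N^2$, hence a gap close to $N^{3/2}$.

We fix an integer $j\ge2$. The large parameter is an integer $N$, a multiple of four, and we set $X=N^{1/(4j)}$. In this section constants may depend on $j$ and on the period prescribed in Result 2, but not on $N$. We write $x\asymp y$ if $cy\le x\le Cy$.

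### Molecules as adjustable dipoles

A *dipole crystal* has sites $\mathbf r_i$, each with a single excited state, a real moment $\boldsymbol\mu_i$ and a real energy $\varepsilon_i$. Its matrix $\mathbb G$ is obtained from (7) by the replacements

$$
A_{ii'}\to\boldsymbol\mu_i\cdot A_{ii'}\boldsymbol\mu_{i'}+\varepsilon_i\delta_{ii'},\qquad U_i\to\boldsymbol\mu_i^{T}.
$$

Such sites can be realized by small linear molecules of identical atoms. More precisely, Appendix B proves the following.

*For $m=2,4,8,\dots$ there are numbers $\mu(m)$, with $m/2<\mu(m)^2\le m$ and $\mu(2)=\sqrt2$, that have this property. If a dipole crystal with $|\boldsymbol\mu_i|=\mu(m_i)$ has a strict gap, then some atomic crystal with $\sum_im_i$ atoms per cell has a strict gap of the same length.*

We may thus choose the energies and orientations freely, at a cost of order $|\boldsymbol\mu_i|^2$ atoms per site.

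### An isotropic backward-wave network

We use Yee's staggered discretization of Maxwell's equations [11], at order $2j$. Set $L=2j$, let $\phi_j$ be the Taylor polynomial of $2\arcsin$ of degree $2j-1$, and define

$$
s(t)=L\,\phi_j\!\left(\sin\frac{t}{2L}\right),\qquad \mathbf s(\mathbf p)=(s(p_1),s(p_2),s(p_3)).
$$

The nonzero coefficients of $\phi_j$ are positive. Hence

$$
s(t)=t+O(t^{2j+1}),\qquad |s(t)|\ge2|t|/\pi\quad\text{for }|t|\le\pi L. \tag{10}
$$

For $\alpha=1,2,3$, place *nodes* of orientation $\mathbf e_\alpha$ at the points $(\mathbb Z^3+\mathbf e_\alpha/2)/L$. The function $s(t)$ is a real combination of $\sin[(l-\tfrac12)t/L]$ with $1\le l\le j$. Therefore $Q(\mathbf s(\mathbf p))$ is the Fourier symbol of a real symmetric hopping matrix between the nodes.

A pair of distinct nodes with a nonzero hopping coefficient $c_\ell$ is called a *link* $\ell$. The $c_\ell$ do not depend on $k$. Every component of a link vector has modulus less than one, so no link joins two nodes that are equivalent modulo $\mathbb Z^3$.

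Let $\mathcal Q(\mathbf q)$ be the Bloch matrix of this network for the lattice $\mathbb Z^3$. A discrete Fourier transform splits it into $L^3$ blocks $Q(\mathbf s(\mathbf q+\mathbf K))$, with $\mathbf q+\mathbf K\in[-\pi L,\pi L]^3$. Let $V$ be the isometry from $\mathbb C^3$ onto the block $\mathbf K=0$, and set

$$
M(\mathbf q)=\begin{pmatrix}\mathcal Q(\mathbf q)/k^2&\gamma V\\ \gamma V^\dagger&-Q(\mathbf q)/k^2\end{pmatrix}.
$$

We claim that, for $k\le1$, $\gamma\le1/2$ and $k^{2j}/\gamma$ small enough,

$$
\|M(\mathbf q)^{-1}\|\le2/\gamma\quad\text{on the whole zone.} \tag{11}
$$

Indeed, by (10), the matrices $Q(\mathbf s(\mathbf p))/k^2$ and $Q(\mathbf p)/k^2$ have inverses of norm at most one when $|\mathbf p|\ge3k$. This settles the blocks $\mathbf K\ne0$, which are uncoupled. It also settles the remaining $6\times6$ block when $q\ge3k$, since $\gamma\le1/2$. For $q\le3k$, replacing $\mathbf s(\mathbf q)$ by $\mathbf q$ changes this block by $O(k^{2j})$. After the replacement its square is $(Q/k^2)^2+\gamma^2$ on both components, and (11) follows.

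### Realizing the links with rings

Each link will be a ring resonator, in the spirit of coupled-resonator lattices [12].

We first displace the nodes periodically, by less than $1/100$, so that no link is parallel to a vector of $\mathbb Z^3$. Through the two ends of each link we then draw a circle, periodically. We require that no circle contain any other node, and that two circles meet only at a common end, with distinct tangents there.

To achieve this, choose the circles one at a time. The circles through two given points form a two-parameter family. Each of the following conditions defines a subset of measure zero:

- the circle contains a given third point;
- it meets a given earlier circle away from its own ends;
- it has a given tangent at one end;
- its plane contains a given nonzero lattice vector.

Only countably many such subsets must be avoided. Avoiding the last type makes the translates of a circle disjoint.

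Next, translate the circle of link $\ell$ by $\rho\,\mathbf w_\ell$, where $\rho$ is small and the $\mathbf w_\ell$ are fixed generic vectors. At each node, genericity ensures three properties. The vector $\mathbf w_\ell$ is not tangent to the circle. For two incident circles, $\mathbf w_\ell-\mathbf w_{\ell'}$ and the two tangents are linearly independent. Finally, if $\mathbf e_\alpha$ is the orientation of the node, $D(\mathbf w_\ell)\mathbf e_\alpha$ has a nonzero projection on the plane of the circle.

Let $u,u'$ be arc lengths measured from the translated ends. Near a node, the first two properties give

$$
\text{node-circle distance}\ge c(\rho+|u|),\qquad
\text{circle-circle distance}\ge c(\rho+|u|+|u'|). \tag{12}
$$

All other distances between distinct nodes and circles are bounded below by a constant.

On each translated circle we place $N$ equally spaced sites, numbered consecutively. Within $O(1/N)$ of each end we select a *contact* site whose number is a multiple of four. The moments are as follows.

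- An ordinary ring site has a moment $\sqrt2$, normal to the plane of the ring.
- A contact has the same normal component, and a total moment of modulus $\mu_c$. Its in-plane part points along the projection of $D(\mathbf w_\ell)\mathbf e_\alpha$.
- A node has the moment $\mu_n\mathbf e_\alpha$.

With $\mu_n$ and $\mu_c$ chosen among the $\mu(m)$, we take

$$
\begin{gathered}
\mu_n\asymp N^{1/2},\qquad \mu_c\asymp X^3N^{1/2},\qquad \rho=X^2N^{-1/2},\\
k\asymp X^{-1},\qquad \tau=X^{-1}N^2,\qquad J=X^{-5}N^2 .
\end{gathered} \tag{13}
$$

Since $j\ge2$, we have $X\le N^{1/8}$, so that $1/N\ll\rho\ll1$ and $\mu_c\ll N$. The cost is $O(X^6N)$ atoms per cell.

The static interaction $D$ between the normal moments of one ring is a circulant matrix. Its eigenvalues $\lambda_m=\lambda_{N-m}$ satisfy (Appendix C)

$$
|\lambda_m-\lambda_{N/4}|\ge cN^2|m-N/4|,\qquad 0\le m\le N/2. \tag{14}
$$

Give all sites of ring $\ell$ the energy $\tau_\ell-\lambda_{N/4}$, with $|\tau_\ell|\asymp\tau$, and call $H$ the resulting ring matrix. Separating the two modes $m=\pm N/4$ and using (14), we find

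$$
(H^{-1})_{il}=\frac{2\cos[\pi(i-l)/2]}{N\tau_\ell}+O\!\left(\frac{\ln N}{N^3}\right),\qquad
(|H|^{-1})_{ii}\le\frac{C}{N\tau},\qquad \|H^{-1}\|\le\frac C\tau . \tag{15}
$$

Let $v$ and $v'$ be the vectors that couple the ring to its two end nodes through the kernel $g$. The entry of $v$ at the nearby contact is

$$
v_0\asymp\mu_n\mu_c/\rho^3\asymp X^{-3}N^{5/2}.
$$

By (12), the moduli of its other entries sum to $O(\mu_nN/\rho^2+\mu_n\mu_c)=O(v_0/X)$. The same holds for $v'$. Eliminating the ring at $\delta=0$ thus couples the two nodes with the amplitude

$$
-v\cdot H^{-1}v'=-\frac{2v_0v_0'}{N\tau_\ell}\left[1+O\!\left(\frac{\ln N}{X}\right)\right].
$$

This is continuous in $\tau_\ell$, and $v_0v_0'/(N\tau)\asymp J$. By the intermediate value theorem, we can choose $\tau_\ell$, with the appropriate sign and $|\tau_\ell|\asymp\tau$, so that the amplitude is exactly $Jc_\ell$. We then choose the node energies to fix the diagonal terms.

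If only the site energies, the matrices $H$ and the vectors $v,v'$ are retained, eliminating the rings gives exactly $J\mathcal Q(\mathbf q)$, up to diagonal phases caused by the displacement of the nodes. We remove these phases by a unitary transformation. The node-photon block of (7) then differs from $\mu_nL^{3/2}V$ by at most $\mu_nL^{3/2}/10$ in norm.

### Opening of the gap

We now restore all the couplings that were left out. Define

$$
\gamma=\frac{\mu_nL^{3/2}}{k\sqrt J}\asymp X^{7/2}N^{-1/2},\qquad
W_0=\gamma Jk^2\asymp X^{-7/2}N^{3/2}. \tag{16}
$$

Then $\gamma\to0$ and $k^{2j}\asymp N^{-1/2}=o(\gamma)$, so (11) applies. Let $|\delta|\le W_0/4$. The following estimates are uniform in $\mathbf q$.

*Ring-ring terms.* The moduli of the omitted entries sum to $O(N^{5/2})$. To see this, note that by (12) two rings meeting at a node contribute

$$
O\!\left(N^2/\rho+\mu_cN/\rho^2+\mu_c^2/\rho^3\right)=O(N^{5/2}).
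$$

Within one ring, $D$ does not couple in-plane moments to normal moments. What remains there is the term $g-D$, which contributes $O(N^2\ln N)$, and the coupling between the two contacts, which is $O(\mu_c^2)$. The distant pairs and the matrix $B$ contribute $O(N^2)$, because the moduli of all ring moments in a cell sum to $O(N)$.

*Other terms.* For the same reason, the moduli of the omitted node-ring entries sum to $O(\mu_nN)$, and those of the ring-photon entries to $O(N)$. The omitted node-node block has norm $O(\mu_n^2)=O(N)$.

Multiply the ring rows and columns of $\mathbb G$ by $|H|^{-1/2}$, with the Bloch phases included in $H$. By (15), any vector $y$ on the rings obeys

$$
\big\||H|^{-1/2}y\big\|\le\frac{C}{\sqrt{N\tau}}\sum_i|y_i| .
$$

The ring block thus becomes $\operatorname{sign}H+E$, with

$$
\|E\|\le C\left(\frac{N^{5/2}}{N\tau}+\frac{|\delta|}{\tau}\right)=O(XN^{-1/2}),
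$$

and is invertible. The retained node-ring block now has norm $O(\sqrt J)$. The omitted node-ring block has norm $O(\sqrt X)$, and the ring-photon block has norm $O(\sqrt{X/N})$.

We eliminate the rings by a Schur complement. Besides the term $-\delta$ on the nodes, the restored couplings produce the following changes:

| Block | Norm of the change | Size |
|---|---|---|
| node-node | $O(JXN^{-1/2}+\sqrt{JX}+N)=O(X^{-4}N^{3/2}+N)$ | $o(W_0)$ |
| node-photon | $O(\sqrt{JX/N})=O(X^{-2}N^{1/2})$ | $o(\mu_n)$ |
| photon-photon | $O(X/N)$ | $o(\gamma)$ |

Finally, divide the node rows and columns by $k\sqrt J$. The resulting matrix differs from $M(\mathbf q)$ by at most $\gamma/10+\gamma/4+o(\gamma)$ in norm, which is less than $\gamma/2$ for large $N$. By (11) it is invertible. The dipole crystal, and hence an atomic crystal with $O(X^6N)$ atoms per cell, has a strict gap of length $W_0/2$.

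To obtain the prescribed period $a$, we use this crystal with the period $a/\lceil Xk_0a\rceil$, which is consistent with $k\asymp1/X$. A cube of side $a$ then contains $O(X^9N)$ atoms, and (6) gives $\Delta\asymp\Gamma X^{-1/2}N^{3/2}$. Given $P$, take the largest $N$ for which the number of atoms does not exceed $P$. This yields

$$
\Delta\ge c\,\Gamma\,P^{(12j-1)/(8j+18)}. \tag{17}
$$

The exponent exceeds one for $j\ge5$ and tends to $3/2$ as $j\to\infty$. This proves Result 2.

## V. Gaps at arbitrarily low density

We carve large cavities in a gapped crystal and leave only thin walls between them. That cavities carry localized modes is classical [13], and the condition for a mode bound to one vacancy appears in [6]. Finding gaps between exponentially narrow bands by counting is also a familiar idea; see, for instance, [14]. The point to establish is that the cavity modes cannot stay at a fixed detuning.

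Fix one atomic crystal of Sec. IV, called the *seed*, with its strict gap $I$. Lengths are in units of its period, and constants may now depend on the seed.

Let $T(\mathbf q,\delta)$ be the atomic block of $\mathbb G^{-1}$. It equals $(G-\delta)^{-1}$ off the light sphere, and it is analytic in $\mathbf q$ across the sphere. Once the phases $e^{i\mathbf q\cdot\mathbf r_i}$ are restored, it is also periodic in $\mathbf q$. It is therefore the Bloch matrix of an operator $T(\delta)$ on the infinite crystal, whose entries decay exponentially with distance, uniformly for $\delta\in I$.

Equation (4) gives $\|G-\delta\|\le C/|q-k|$ in the zone, so that

$$
\partial_\delta T=T^2\ge c\,(q-k)^2. \tag{18}
$$

Moreover, $T$ annihilates every transverse plane wave of wave number $k$. Indeed, if $q=k$ and $\mathbf u\perp\mathbf q$, then $\mathbb G$ maps $(0,\mathbf u)$ to $(U\mathbf u,0)$.

### One cavity

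Let $T_\square$ be the restriction of $T$ to a cube of $M^3$ cells, where $M$ is now a large integer. For a vector $y$ supported in this cube, the Cauchy-Schwarz inequality shows that $|\hat y(\mathbf q)|^2$ is at most $M$ times its average over any one component of $\mathbf q$.

Divide the thin shell $|q-k|\le\eta$ into three parts, according to which $|q_\alpha|$ is largest. Each part meets any line parallel to the corresponding axis in a length $O(\eta)$. The shell thus carries a fraction at most $C\eta M$ of $\|y\|^2$. Taking $\eta=c/M$ and using (18), we obtain

$$
\partial_\delta T_\square\ge cM^{-2}.
$$

Each of the $O(M^3)$ ordered eigenvalues of $T_\square$ therefore lies in $[-\theta,\theta]$ only on an interval of $\delta$ of length $O(\theta M^2)$. For $\theta=cM^{-5}$ with $c$ small, these intervals cover at most half of $I$. Their complement has $O(M^3)$ components, so it contains an interval $I'$ such that

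$$
|I'|\ge cM^{-3},\qquad \|T_\square^{-1}\|\le1/\theta\quad\text{on }I'. \tag{19}
$$

### A crystal of cavities

Repeat the cube with the period $M+w$, and remove the set $\Omega$ of all atoms in these cubes. Let $T_\Omega$ be the restriction of $T$ to $\Omega$. The entries connecting different cubes have row sums at most $Ce^{-cw}$. This is less than $\theta/2$ for $w=\lceil C\ln M\rceil$ with $C$ large enough. By (19), every Bloch matrix of $T_\Omega$ is then invertible for $\delta\in I'$.

Describe the seed with the same large period, keeping the same unit and origin for $\delta$. The matrix of the remaining atoms is a principal submatrix of that of the seed. Off the light spheres, Jacobi's identity for complementary minors gives

$$
\det(G-\delta)_{\rm remaining}=\det(G-\delta)_{\rm seed}\;\det T_\Omega\ne0 .
$$

There is no free-field solution either. Its values $y$ on the atoms of the seed would form a Bloch vector supported in $\Omega$, with $Ty=0$. Invertibility of $T_\Omega$ gives $y=0$. The field would then be a free-field solution of the seed, which is impossible since $k<\pi$.

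The remaining crystal thus has a gap $\Delta\ge c\,\Gamma M^{-3}$, and its density obeys $n/k_0^3\le C(\ln M)/M$. Choosing $M\asymp\nu^{-1}\ln(1/\nu)$ proves Result 3.

### Experimental issues

The gaps of Secs. IV and V are not artifacts of freezing $k$ at $k_0a$. They follow from the invertibility of matrices that are continuous on compact sets, and this survives a small change of $k$. Each crystal therefore keeps its gap in the full dispersion relation, with a width arbitrarily close to the one found above, when $\Gamma/\omega_0$ is small enough for that crystal.

The constructions are nevertheless existence proofs rather than experimental proposals. They require precisely tuned distances far below the wavelength, and the gap lies far from the single-atom resonance. For real atoms, motion and the breakdown of the point-dipole description will limit the accessible values of $P$. Equation (2) shows that some such complexity is unavoidable: for $k_0a\le1$, exceeding $\Delta_{\rm LT}$ by a large factor $\mathcal F$ requires at least of order $\mathcal F^2/(k_0a)$ atoms per cell.

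## VI. Conclusion

At any fixed cubic period, the widest omnidirectional gap of a crystal of identical atoms grows as the power $3/2$ of the density, as compared with the roughly linear growth in the diamond lattice. The exponent combines a coupling to light of order $P$ with a near-field group velocity of order $P^2$. If the period is allowed to grow, gaps also exist at arbitrarily low mean density.

Several questions remain open. We have determined the exponent in (3), but not the prefactor, and our upper bound is not uniform in the period for $k_0a>1$. The exponent in Result 3 is not claimed to be optimal. Finally, our dilute crystals still contain subwavelength neighbors, and we do not know whether a gap can exist when all interatomic distances exceed the wavelength.

## Appendix A: Near-field decomposition

Up to a diagonal unitary transformation, the matrix of [4] has the blocks

$$
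\mathbb D_{ii'}=\lim_{b\to0}\Big[c_b\,\delta_{ii'}+\sum_{\mathbf K}e^{i\mathbf K\cdot(\mathbf r_i-\mathbf r_{i'})}\,[F(\mathbf p)-1]\,e^{-p^2b^2}\Big],\qquad \mathbf p=\mathbf q+\mathbf K,
$$

where

$$
c_b=\frac{1+2k^2b^2}{12\pi^{3/2}b^3}-\frac{k^3}{6\pi}\,\mathrm{Erfi}(kb)\,e^{-k^2b^2}.
$$

Following Ewald's method, define

$$
\mathcal E_{ii'}(t)=\sum_{\mathbf K}e^{i\mathbf K\cdot(\mathbf r_i-\mathbf r_{i'})}F(\mathbf p)\,e^{(k^2-p^2)t},\qquad
h_t(\mathbf r)=\frac{e^{k^2t-r^2/4t}}{(4\pi t)^{3/2}} .
$$

Poisson's formula gives

$$
\partial_t\mathcal E_{ii'}=\sum_{\mathbf r\in\mathbf r_i-\mathbf r_{i'}+\mathbb Z^3}e^{-i\mathbf q\cdot\mathbf r}\,(k^2+\nabla\otimes\nabla)h_t(\mathbf r).
$$

Multiply the bracket defining $\mathbb D$ by $e^{k^2b^2}$, which does not change its limit, and integrate the last identity from $t=b^2$ to $t=1$. By Poisson's formula again, the term $-1$ in $F-1$ survives only at $\mathbf r=0$. All contributions from $\mathbf r=0$ are scalar, and together with $c_b$ they give

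$$
c_0(k)=\lim_{b\to0}\Big[c_be^{k^2b^2}-h_{b^2}(0)-\int_{b^2}^1\Big(k^2-\frac1{2t}\Big)h_t(0)\,dt\Big].
$$

The terms in $b^{-3}$ and $b^{-1}$ cancel, and the limit is continuous in $k$. We obtain (4) with

$$
B=\mathcal E(1)-UF(\mathbf q)U^\dagger,\qquad g=-(k^2+\nabla\otimes\nabla)\int_0^1h_t\,dt .
$$

The term $\mathbf K=0$ of $B$ is $F(\mathbf q)(e^{k^2-q^2}-1)$, which is entire. The other terms have Gaussian decay in $\mathbf K$. This gives the stated properties of $B$.

Applying $\nabla^2+k^2$ to $\int_0^1h_t\,dt$ gives $h_1$ minus a Dirac mass at the origin. The integral therefore differs from $\cos(kr)/(4\pi r)$ by a smooth function. Together with its Gaussian decay, this proves (5), uniformly for bounded $k$.

## Appendix B: Linear molecules

For $m$ atoms on a line, the static matrix built from $D$ splits into a longitudinal block, with negative off-diagonal entries, and two transverse blocks equal to $-1/2$ times the longitudinal one. By the Perron-Frobenius theorem, its lowest eigenvalue is negative and simple. The corresponding unit eigenvector $\varphi$ is longitudinal with positive entries, and we set $\mu=\sum_l\varphi_l\le\sqrt m$. For two atoms, $\mu=\sqrt2$.

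Place a molecule and its mirror image on the same line, and let their separation tend to infinity. The lowest eigenvector is mirror symmetric, so it tends to the symmetric combination of the two copies of $\varphi$. Its moment tends to $\sqrt2\,\mu$. By induction we obtain molecules with $m=2,4,8,\dots$ atoms and $\mu(m)^2>m/2$.

Now replace site $i$ of the dipole crystal by the molecule with $m_i$ atoms, directed along $\boldsymbol\mu_i$ and shrunk by a factor $h_i$. A diagonal unitary transformation removes the Bloch phases from the intramolecular terms of $S$, and it tends to the identity as $h_i\to0$. By (5), these terms then form $h_i^{-3}$ times the static matrix, with a relative correction $O(h_i^2)$.

Their lowest eigenvalue is continuous in $h_i$ and tends to $-\infty$. For every large $\Lambda$ we can therefore choose $h_i$ so that it equals $\varepsilon_i-\Lambda$. As $\Lambda\to\infty$, one has $h_i\to0$, the corresponding eigenvector tends to $\varphi$, and the other intramolecular eigenvalues move infinitely far above it.

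All remaining entries of $\mathbb G$ converge, uniformly on the zone, to their values at the centers of the molecules. Eliminate the upper intramolecular modes from $\mathbb G(\mathbf q,\delta-\Lambda)$ by a Schur complement. The result converges to the matrix of the dipole crystal, uniformly for $\mathbf q$ in the zone and $\delta\in I$. If $I$ is a strict gap of the dipole crystal, then $I-\Lambda$ is a strict gap of the atomic crystal for large $\Lambda$.

## Appendix C: Spectrum of a ring

For a ring of radius $r_0$, with $x_l=\pi l/N$,

$$
\lambda_m=\frac1{16\pi r_0^3}\sum_{l=1}^{N-1}\frac{\cos2mx_l}{\sin^3x_l}.
$$

Hence $\lambda_m-\lambda_{m+1}=f_m/(8\pi r_0^3)$, where

$$
f_m=\sum_{l=1}^{N-1}\frac{\sin(2m+1)x_l}{\sin^2x_l}.
$$

For $0\le m<N/2$ one has

$$
2f_m-f_{m+1}-f_{m-1}=4\sum_{l=1}^{N-1}\sin(2m+1)x_l=4\cot\frac{(2m+1)\pi}{2N}>0,
$$

with the boundary conditions $f_{-1}=-f_0$ and $f_{N/2}=-f_{N/2-1}$. The Green's function of this difference equation is

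$$
\frac2N\left(\min(m,m')+\tfrac12\right)\left(\tfrac N2-\tfrac12-\max(m,m')\right).
$$

It is positive, and it is at least $cN$ when $m$ and $m'$ lie in $[N/8,3N/8]$. The source term is at least $4$ for $m'<N/4$. Thus $f_m>0$ for all $0\le m<N/2$, and $f_m\ge cN^2$ on $[N/8,3N/8]$. Summing the differences $\lambda_m-\lambda_{m+1}$ gives (14).
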